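\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title[Cylinders on the parabola surface]{Cylinders on the parabola surface:\\
a short proof of Hooper's asymptotic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D40; 37A40, 32G15}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

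\begin{abstract}
Hooper's formula for the action of a hyperbolic affine automorphism on the
cylinders of the parabola surface is given a short, self-contained proof.
The eigenvalue estimates behind the formula, previously obtained from billiards
in hyperbolic triangles, are deduced from the fact that a straight segment
crosses all horizontal curves with the same sign. A short proof that the
geodesic flow is recurrent in irrational directions is also given.
\end{abstract}
\maketitle

This paper concerns a translation surface of infinite area introduced by Hooper
\cite{H08}. Let $Q$ be the convex hull of the points $(n,n^2)$ with $n\in\Z$.
Glue each edge $e$ of $Q$ to the edge $-e$ of $-Q$ by a translation. The vertices
become two singularities of infinite cone angle, which we remove. The result is
the {\em parabola surface} $S$, called $S_1$ in \cite{H08}.

An affine automorphism $\hat G$ of $S$ is {\em hyperbolic} if its derivative $G$
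has an eigenvalue of absolute value greater than one. It may reverse orientation.
Hooper proved that for such a $\hat G$ and any cylinders $\cA,\cB\subset S$,
\begin{equation}\label{eq:main}
\lim_{m\to\infty} m^{3/2}\Area\big(\hat G^m(\cA)\cap\cB\big)
=\kappa_G\Area(\cA)\Area(\cB).
\end{equation}
To describe the constant, set
$$A_c=\mat{-1}{0}{0}{1},\qquad B_c=\mat{-1}{2}{0}{1},\qquad
C_c=\mat{-c}{c-1}{-c-1}{c}.$$
The matrix $G$ is a word in $-I,A_1,B_1,C_1$. Let $G_c$ be the same word in
$-I,A_c,B_c,C_c$, and let $\lambda_c$ be its spectral radius. Then
\begin{equation}\label{eq:kappa}
\kappa_G=\frac{b^{-3/2}}{2\sqrt\pi},\qquad\text{where}\quad
b=\frac{d}{dc}\big[2\log\lambda_c\big]\Big|_{c=1}>0.
\end{equation}
We prove all of this, starting from the definition of $S$. See
theorem \ref{thm:main}.

The closest earlier work is Hooper's second proof \cite[Theorem 1]{H19}, which
relies on the description of the affine automorphisms in \cite{H14}. It converts
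the area to an intersection number, writes that number as an integral of deformed
holonomies, and finds the asymptotics of the integral. We keep this outline. In
particular, propositions \ref{prop:area} and \ref{prop:integral} and the idea of
deformed holonomy are Hooper's. The main difficulty is to show that
$\lambda_c<\lambda_1$ for $-1\le c<1$ and that $b>0$. Both \cite{H08} and
\cite{H19} do so by comparing billiard paths in a family of hyperbolic triangles.
In \cite{H08} this takes an unfolding lemma, a comparison of cross ratios, and a
differentiation of the metric of the Klein model.

The new step here is lemma \ref{lem:trace}, which says that the trace of $G_c$
is, up to sign, a sum of terms $\sin k\theta/\sin\theta$, where $c=\cos2\theta$.
The integers $k$ are the heights of the horizontal cylinders crossed by two
saddle connections. Both eigenvalue estimates then reduce to the corresponding
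facts about $\sin k\theta/\sin\theta$, and $b$ becomes an explicit sum of
nonnegative terms. No hyperbolic geometry is needed. We also work throughout with
one decomposition of $S$ into rectangles. This removes the need to construct
Hooper's deformed surfaces or to classify their saddle connections. An analogous
positivity of traces is known for a different representation, the $q$-deformed
modular group, by work of Leclere and Morier-Genoud \cite{LM}. We do not use it.

Section \ref{sect:surface} cuts $S$ into rectangles, and section \ref{sect:aut}
finds its affine automorphisms. Equation \ref{eq:main} is proved in section
\ref{sect:dynamics}. Section \ref{sect:recurrence} is not part of that proof. It
uses the same rectangles to reprove the recurrence theorem of \cite{H08}.

\section{The surface as a staircase}\label{sect:surface}

List the vertices of $Q$ in zigzag order: $Z_{2n}=(-n,n^2)$ for $n\ge0$ and
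$Z_{2n-1}=(n,n^2)$ for $n\ge1$. Then $Z_k-Z_{k-1}$ is $k(1,1)$ for odd $k$ and
$-k(1,0)$ for even $k$. {\em From now on we use coordinates with respect to the
basis $(1,0),(1,1)$.} This change preserves areas and rationality of slopes.

The triangles $Z_{k-1}Z_kZ_{k+1}$, $k\ge1$, tile $Q$. Each is now a right triangle
whose hypotenuse is an edge of $Q$. Together with its negative in $-Q$ it forms a
rectangle $R_k$ with side lengths $k$ and $k+1$, the sides of odd length being
vertical. For $k\ge2$, the two sides of length $k$ of $R_k$ are glued to those of
$R_{k-1}$. The two sides of length one of $R_1$ are glued to each other, and form
a saddle connection $\sigma$, which we orient upward. See figure
\ref{fig:stairs}. This is an instance of the construction of Thurston and Veech,
in the infinite form used in \cite{H15}.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.5]
\draw (0,0) rectangle (2,1);  \node at (1,0.5) {\footnotesize $R_1$};
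\draw (0,1) rectangle (2,4);  \node at (1,2.5) {\footnotesize $R_2$};
\draw (2,1) rectangle (6,4);  \node at (4,2.5) {\footnotesize $R_3$};
\draw (2,4) rectangle (6,9);  \node at (4,6.5) {\footnotesize $R_4$};
\draw (6,4) rectangle (12,9); \node at (9,6.5) {\footnotesize $R_5$};
\node at (9,9.9) {$\vdots$};
\draw[line width=1.6pt] (0,0)--(0,1) (2,0)--(2,1);
\node[left] at (0,0.5) {$\sigma$}; \node[right] at (2,0.45) {$\sigma$};
\end{tikzpicture}
\caption{The surface $S$. Each row and each column closes up into a cylinder.}
\label{fig:stairs}
\end{figure}

With $R_0=\emptyset$, the union $\cC_k=R_{k-1}\cup R_k$ is a cylinder of width $k$
and circumference $2k$. It is horizontal for odd $k$ and vertical for even $k$.
Let $\gamma_k$ be its central closed geodesic, oriented rightward or upward. The
curves $\gamma_k$ and $\gamma_{k+1}$ cross once, at the center of $R_k$, and there
are no other crossings. Each rectangle without its corners deformation retracts
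onto its two midlines, compatibly with the gluings. So $S$ deformation retracts
onto the chain of circles $\bigcup\gamma_k$, and {\em the $\gamma_k$ generate
$H_1(S,\Z)$.}

By a {\em path} we mean an oriented closed curve or saddle connection. Its
{\em holonomy} $\hol(\alpha)\in\R^2$ is its total displacement. We write
$\alpha\cdot\gamma$ for algebraic intersection number, counting $+1$ when $\alpha$
runs rightward and $\gamma$ upward. Every path satisfies
\begin{equation}\label{eq:hol}
\hol(\alpha)=\Big(\sum_{k\text{ even}}(\alpha\cdot\gamma_k)\,k,\
\sum_{k\text{ odd}}(\gamma_k\cdot\alpha)\,k\Big),
\end{equation}
and the sums are finite. For closed curves it suffices to check the generators,
where the formula says $2k=(k-1)+(k+1)$. A saddle connection which is not
horizontal consists of finitely many complete crossings of horizontal cylinders,
and a crossing of $\cC_k$ meets $\gamma_k$ once and changes the height by $\pm k$.
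This gives the second coordinate, and the first is the same with vertical cylinders.

\section{The affine automorphism group}\label{sect:aut}

Let $\Aut(S)$ be the group of homeomorphisms of $S$ which are affine in local
coordinates. Four of them are visible in the staircase. Reflecting every rectangle
in its vertical midline respects the gluings, and defines $\hat X$. The horizontal
midlines similarly give $\hat Y$. The shear $(x,y)\mapsto(x+2y,y)$ of a horizontal
cylinder $\R/2k\Z\times[0,k]$ fixes its boundary, so these shears combine to an
automorphism $\hat H$. The vertical cylinders similarly give $\hat V$. The
derivatives are
$$X=\mat{-1}{0}{0}{1},\quad Y=\mat{1}{0}{0}{-1},\quad
H=\mat{1}{2}{0}{1},\quad V=\mat{1}{0}{2}{1}.$$
The following statement is due to Hooper \cite{H08,H14}. We give a direct proof.

\begin{proposition}[Affine automorphisms]\label{prop:aut}
The derivative is an isomorphism from $\Aut(S)$ to
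$\Gamma=\{G\in\GL(2,\Z):G\equiv I \bmod 2\}$, and $\Aut(S)$ is generated by
$\hat X$, $\hat Y$, $\hat H$ and $\hat V$.
\end{proposition}

\begin{proof}
Let $\hat G$ have derivative $G=\smat{p}{q}{r}{s}$. The vectors $\hol(\gamma_k)$
lie in $2\Z\times4\Z$, hence so does $\hol(\hat G\gamma_1)=(2p,2r)$. By equation
\ref{eq:hol}, $\hol(\hat G\sigma)=(q,s)$ lies in $2\Z\times\Z$. Thus $G$ is
integral with $q$ and $r$ even. As $G^{-1}$ is also integral, $G\in\Gamma$.

The four matrices generate $\Gamma$ by Euclid's algorithm. While $r\ne0$, parity
gives $|p|\ne|r|$, and left multiplication by $H^{\pm1}$ or $V^{\pm1}$ lowers
$|p|+|r|$. Once $r=0$, the matrix lies in $\langle X,Y,H\rangle$.

Finally, $\sigma$ is the only vertical saddle connection of length one. So an
automorphism with derivative $I$ fixes $\sigma$ pointwise, and is the identity
because $S$ is connected.
\end{proof}

In particular, automorphisms preserve area. If $G\in\Gamma$ is hyperbolic, its
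eigenvalues are real, since their product is $\pm1$. They are irrational, since a
rational root of $z^2-(\tr G)z\pm1$ is $\pm1$. Hence {\em a hyperbolic $G$ has no
rational eigenvector.}

\section{Dynamics of the affine automorphism group}\label{sect:dynamics}

In this section we express the area in equation \ref{eq:main} as an integral,
locate the peak of the integrand, and pass to the limit.

\subsection{Intersections of cylinders}

A {\em cylinder} is a subset isometric to $\R/\ell\Z\times(0,w)$, possibly with
its boundary added. It need not be maximal. We write $\gamma_\cA$ for a closed
geodesic inside the cylinder $\cA$, and $(x,y)\wedge(x',y')=xy'-yx'$.

\begin{proposition}[Area of intersection]\label{prop:area}
If the cylinders $\cA$ and $\cB$ are not parallel, then
$$\frac{\Area(\cA\cap\cB)}{\Area(\cA)\Area(\cB)}=
\frac{|\gamma_\cA\cdot\gamma_\cB|}{|\hol(\gamma_\cA)\wedge\hol(\gamma_\cB)|}.$$
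\end{proposition}

\begin{proof}
Let $\phi\in(0,\pi)$ be the angle between the cylinders. All crossings have the
same sign, so each closed geodesic of $\cA$ meets each closed geodesic of $\cB$
exactly $n=|\gamma_\cA\cdot\gamma_\cB|$ times. The two transverse coordinates
therefore give an $n$-to-one map from $\cA\cap\cB$ to
$(0,w_\cA)\times(0,w_\cB)$, with Jacobian $\sin\phi$. So
$\Area(\cA\cap\cB)=n\,w_\cA w_\cB/\sin\phi$. Now divide by
$\ell_\cA w_\cA\ell_\cB w_\cB$.
\end{proof}

\subsection{Deformed holonomy}

Define the Chebyshev polynomials $[k]\in\Z[t]$ by $[0]=0$, $[1]=1$ and
$[k-1]+[k+1]=t[k]$. Throughout, $t$ and $\theta$ are related by $t=2\cos\theta$.
Then
$$[k]=\frac{\sin k\theta}{\sin\theta}
=e^{i(k-1)\theta}+e^{i(k-3)\theta}+\dots+e^{-i(k-1)\theta}.$$
At $t=2$ we have $[k]=k$. The triangle inequality and the differentiated recursion
give, respectively,
\begin{equation}\label{eq:cheb}
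\big|[k]\big|<k\ \text{ for $k\ge2$ and $0\le t<2$},
\qquad \frac{d[k]}{dt}\Big|_{t=2}=\frac{k^3-k}{6}.
\end{equation}
We deform holonomy by replacing $k$ with $[k]$ in equation \ref{eq:hol}:
\begin{equation}\label{eq:holt}
\hol_t(\alpha)=\Big(\sum_{k\text{ even}}(\alpha\cdot\gamma_k)\,[k],\
\sum_{k\text{ odd}}(\gamma_k\cdot\alpha)\,[k]\Big).
\end{equation}
Thus $\hol_2=\hol$ and $\hol_t(\sigma)=(0,1)$. By the recursion,
\begin{equation}\label{eq:cores}
\hol_t(\gamma_k)=(t[k],0)\ \text{ for odd $k$},\qquad
\hol_t(\gamma_k)=(0,t[k])\ \text{ for even $k$}.
\end{equation}

\begin{proposition}[Intersection as an integral]\label{prop:integral}
Closed curves $\alpha$ and $\beta$ satisfy
$$\alpha\cdot\beta=\frac4\pi\int_0^{\pi/2}
\frac{\hol_t(\alpha)\wedge\hol_t(\beta)}{t}\,\sin^2\theta\,d\theta.$$
\end{proposition}

\begin{proof}
Both sides are bilinear and antisymmetric on homology, so we may take
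$\alpha=\gamma_j$ and $\beta=\gamma_k$. Both vanish if $j$ and $k$ have the same
parity. For odd $j$ and even $k$ the integrand is
$$2\cos\theta\,\sin j\theta\,\sin k\theta
=\big(\sin(j-1)\theta+\sin(j+1)\theta\big)\sin k\theta.$$
The functions $\sin2n\theta$, $n\ge1$, are orthogonal on $[0,\pi/2]$ with squared
norm $\pi/4$. So the right side is $1$ if $k=j\pm1$ and $0$ otherwise.
\end{proof}

\begin{proposition}[Action of automorphisms]\label{prop:action}
There is a homomorphism $\hat G\mapsto G(t)$ from $\Aut(S)$ to $\GL(2,\Z[t])$ with
$\hol_t(\hat G\alpha)=G(t)\hol_t(\alpha)$ for every path $\alpha$. It is given by
$$X(t)=X,\quad Y(t)=Y,\quad H(t)=\mat{1}{t}{0}{1},\quad V(t)=\mat{1}{0}{t}{1}.$$
In particular $G(2)=G$, $\det G(t)=\det G$, and $G(0)$ is diagonal with entries
$\pm1$.
\end{proposition}

\begin{proof}
Write $\hol_t(\alpha)=(x,y)$. The map $\hat H$ is a Dehn twist in each horizontal
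cylinder, so in homology relative to the endpoints it adds
$\sum_{k\text{ odd}}(\gamma_k\cdot\alpha)\gamma_k$ to $\alpha$. By equation
\ref{eq:cores}, this adds $(ty,0)$ to $\hol_t(\alpha)$. Likewise $\hat V$ adds
$\sum_{k\text{ even}}(\alpha\cdot\gamma_k)\gamma_k$, and so adds $(0,tx)$. The map
$\hat X$ reverses the orientation of $S$ and of the odd $\gamma_k$, and preserves
the even $\gamma_k$. So it changes $(x,y)$ to $(-x,y)$. Likewise $\hat Y$ changes
it to $(x,-y)$.

By proposition \ref{prop:aut}, a matrix $G(t)$ therefore exists for every
$\hat G$. It is unique because $\hol_t(\gamma_1)=(t,0)$ and
$\hol_t(\sigma)=(0,1)$, so $\hat G\mapsto G(t)$ is a homomorphism.
\end{proof}

To compare with the introduction, let $t>0$ and $c=t^2/2-1$. In the basis
$(1,0),\frac t2(1,1)$ of the original plane, the matrices $-I$, $A_c$, $B_c$ and
$C_c$ become $XY$, $XH(t)$, $X$ and $YV(t)$. At $t=2$ this is our usual basis, and
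these four matrices generate $\Gamma$. Hence $G_c$ is well defined and conjugate
to $G(t)$. Let $\lambda(t)$ be the spectral radius of $G(t)$. Since $dc/dt=2$ at
$t=2$, the number $b$ of equation \ref{eq:kappa} is
\begin{equation}\label{eq:b}
b=\lambda'(2)/\lambda(2).
\end{equation}

\subsection{Bounds and derivatives of eigenvalues}

We come to the key step.

\begin{lemma}[Positivity of the trace]\label{lem:trace}
If $\hat G$ is hyperbolic, there are positive integers $k_1,\dots,k_n$, not all
equal to $1$, such that
$$\tr G(t)=\pm\big([k_1]+\dots+[k_n]\big).$$
\end{lemma}

\begin{proof}
Write $G(t)=\smat{p(t)}{q(t)}{r(t)}{s(t)}$ and $G=\smat{p}{q}{r}{s}$. Since
$\hol_t(\sigma)=(0,1)$, proposition \ref{prop:action} gives
$$s(t)=\sum_{k\text{ odd}}(\gamma_k\cdot\hat G\sigma)\,[k].$$
The path $\hat G\sigma$ is straight and these $\gamma_k$ all point rightward, so
all the crossings have the same sign. Thus $s(t)$ is, up to sign, a sum of terms
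$[k]$. So is $p(t)$, because $\pm p(t)$ is the lower right entry of $G^{-1}(t)$.
Evaluating at $t=2$ shows that the two signs are those of $s$ and $p$. So the
trace has the stated form provided $ps>0$.

We arrange this by Gauss reduction. Conjugation in $\Aut(S)$ does not change
$\tr G(t)$, so we may assume that $|p-s|$ is least among the conjugates of $G$.
Conjugating by $H^{\pm1}$ or $V^{\pm1}$ changes $p-s$ by $\pm4r$ or $\mp4q$.
Hence $|p-s|\le2|r|$ and $|p-s|\le2|q|$, so $(p-s)^2\le4|qr|$. But $G$ has distinct
real eigenvalues, so $(p-s)^2+4qr>0$. This forces $qr>0$. As $q$ and $r$ are even,
$ps=qr\pm1>0$.

If every $k_i$ were $1$, the eigenvalues of $G(t)$ would not depend on $t$. But
$G(2)$ is hyperbolic and $G(0)$ is not.
\end{proof}

\begin{corollary}[Eigenvalue estimates]\label{cor:eig}
If $\hat G$ is hyperbolic, then $\lambda(t)<\lambda(2)$ for $0\le t<2$. Moreover
$\lambda(t)$ is smooth near $t=2$, and
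$$b=\frac{\sum_i(k_i^3-k_i)}{6\sqrt{(\tr G)^2-4\det G}}>0.$$
\end{corollary}

\begin{proof}
Let $\delta=\det G=\pm1$. We need only consider those $t$ with $\lambda(t)>1$. For
these the eigenvalues are real and simple, and
$$\lambda(t)+\frac{\delta}{\lambda(t)}=|\tr G(t)|=\big|[k_1]+\dots+[k_n]\big|.$$
The left side increases strictly with $\lambda(t)$. By equation \ref{eq:cheb}, the
right side is strictly smaller for $0\le t<2$ than at $t=2$. This proves the first
claim. Differentiating at $t=2$ gives
$\big(\lambda(2)-\delta/\lambda(2)\big)\,b=\frac16\sum_i(k_i^3-k_i)$, which is the
stated formula.
\end{proof}

For example, $\hat G=\hat H\hat V$ has $\tr G(t)=t^2+2=[3]+[1]+[1]+[1]$, so
$b=1/\sqrt2$.

\subsection{Asymptotics of cylinder intersections}

What remains is Laplace's method.

\begin{theorem}[Hooper's formula]\label{thm:main}
Let $\hat G\in\Aut(S)$ be hyperbolic, and let $\cA$ and $\cB$ be cylinders in $S$.
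Then the number $b$ of equation \ref{eq:kappa} is positive, and
$$\lim_{m\to\infty}m^{3/2}\Area\big(\hat G^m(\cA)\cap\cB\big)
=\frac{b^{-3/2}}{2\sqrt\pi}\,\Area(\cA)\Area(\cB).$$
\end{theorem}

\begin{proof}
Corollary \ref{cor:eig} gives $b>0$. Put $\lambda=\lambda(2)$. By equation
\ref{eq:cores}, the vectors $u(t)=\hol_t(\gamma_\cA)/t$ and
$v(t)=\hol_t(\gamma_\cB)$ are polynomial in $t$. Set
$F_m(t)=G(t)^mu(t)\wedge v(t)$. Whenever $F_m(2)\ne0$, propositions
\ref{prop:area}, \ref{prop:integral} and \ref{prop:action} give
\begin{equation}\label{eq:exact}
\frac{\Area\big(\hat G^m(\cA)\cap\cB\big)}{\Area(\cA)\Area(\cB)}
=\frac2\pi\left|\int_0^{\pi/2}\frac{F_m(t)}{F_m(2)}\,\sin^2\theta\,d\theta\right|.
\end{equation}

Since $t=2-\theta^2+O(\theta^4)$, equation \ref{eq:b} gives
$\log(\lambda(t)/\lambda)=-b\theta^2+O(\theta^4)$. Fix a small $\eta>0$ such that
$1<\lambda(t)\le\lambda e^{-b\theta^2/2}$ for $0\le\theta\le\eta$. On this interval
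the expanding eigenvalue of $G(t)$ is $\epsilon\lambda(t)$ for a fixed sign
$\epsilon$, and its eigenprojection $\Pi(t)$ is continuous. So, uniformly there,
$$F_m(t)=\big(\epsilon\lambda(t)\big)^m a(t)+O(1),
\qquad\text{where } a(t)=\Pi(t)u(t)\wedge v(t).$$
The vectors $u(2)$ and $v(2)$ are rational and nonzero, so neither is an
eigenvector of $G$. Hence $a(2)\ne0$ and
$F_m(2)\sim(\epsilon\lambda)^ma(2)$. In particular equation \ref{eq:exact} holds
for all large $m$.

For $\eta\le\theta\le\pi/2$, corollary \ref{cor:eig} and compactness give
$\lambda(t)\le\mu$ for some $\mu\in(1,\lambda)$. Putting $G(t)$ in triangular form
by a unitary matrix shows that $F_m(t)=O(m\mu^m)$ uniformly there. So, up to an
exponentially small error, the integral in equation \ref{eq:exact} is
$$\big(1+o(1)\big)\int_0^\eta\Big(\frac{\lambda(t)}{\lambda}\Big)^m
\frac{a(t)}{a(2)}\,\sin^2\theta\,d\theta.$$
Multiply by $m^{3/2}$ and substitute $\theta=z/\sqrt m$. The new integrand tends
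to $z^2e^{-bz^2}$ and is bounded by a constant times $z^2e^{-bz^2/2}$. By dominated
convergence, $m^{3/2}$ times the right side of equation \ref{eq:exact} tends to
\[
\frac2\pi\int_0^\infty z^2e^{-bz^2}\,dz=\frac{b^{-3/2}}{2\sqrt\pi}.\qedhere
\]
\end{proof}

\begin{corollary}[Nonrecurrence]
Almost every orbit of a hyperbolic $\hat G$ visits each $\cC_k$ only finitely many
times.
\end{corollary}

\begin{proof}
By the theorem, $\sum_{m\ge1}\Area\big(\cC_j\cap\hat G^{\pm m}(\cC_k)\big)<\infty$
for all $j$ and $k$. Apply the Borel--Cantelli lemma.
\end{proof}

\section{Recurrence of the geodesic flow}\label{sect:recurrence}

As in \cite{H08}, where the method is credited to Gutkin and Troubetzkoy
\cite{GT}, we look for large subsurfaces from which little area escapes. A
convexity property of the remainders in Euclid's algorithm replaces the analysis
of the Farey graph made there.

\begin{theorem}[Recurrence]
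Let $v$ be a vector of irrational slope, and let $f$ be the time-one map of the
straight-line flow on $S$ with velocity $v$. Then every wandering set of $f$ has
area zero. That is, the flow is recurrent.
\end{theorem}

\begin{proof}
Let $r_0>r_1>0$ be the absolute values of the coordinates of $v$, and let
$r_{n+1}$ be the distance from $r_{n-1}$ to $2r_n\Z$. Irrationality gives
$0<r_{n+1}<r_n$. Put $d_n=r_{n-1}-r_n$. If $r_{n-1}<2r_n$, then
$r_{n+1}=2r_n-r_{n-1}$ and $d_{n+1}=d_n$. Otherwise $d_n\ge r_n>d_{n+1}$. So the
sequence $d_n$ is positive, nonincreasing and summable. It follows that
$nd_n\to0$, and that the second case occurs infinitely often. Hence
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\,nr_n=0.
\end{equation}

Let $K_N=R_1\cup\dots\cup R_N$. It suffices to treat a measurable $W\subset K_N$
whose images $f^j(W)$, $j\ge0$, are pairwise disjoint. Suppose $K\supset W$ has
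finite area, and let $L=K\smallsetminus f^{-1}(K)$. The points of $W$ whose forward
orbits stay in $K$ form a null set, since this set has infinitely many disjoint
images of equal area in $K$. The other points of $W$ visit $L$. So
$$\Area(W)\le\sum_{j\ge0}\Area\big(f^j(W)\cap L\big)\le\Area(L).$$

By the definition of $r_n$, there is a product $\hat G_n$ of $n-1$ powers of
$\hat H$ and $\hat V$ such that the coordinates of $G_nv$ have absolute values
$r_{n-1}$ and $r_n$, in some order. Each such power maps every $K_j$ into
$K_{j+1}$, so $\hat G_n(W)\subset K_{N+n-1}$. The boundary of $K_M$ consists of two
segments of length $M+1$, which are horizontal or vertical according to the parity
of $M$. Choose $M\in\{N+n-1,N+n\}$ so that the component of $G_nv$ normal to them
has absolute value $r_n$. Under the flow with velocity $G_nv$, the area leaving
$K_M$ in unit time is at most $2(M+1)r_n$. Taking $K=\hat G_n^{-1}(K_M)$ therefore
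gives $\Area(W)\le2(N+n+1)r_n$. By equation \ref{eq:liminf}, $\Area(W)=0$.
\end{proof}

\end{document}
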